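# A coin-tossing proof of the product formula for second class particles in blocking ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Balázs and Jay found a product formula for the joint law of $d$ second class particles in the asymmetric simple exclusion process under its product blocking measure. We give a one-page proof. The second class particles can be placed by a single left-to-right scan, with one trial at each site. The probability of any outcome is then a product that telescopes. No sum is evaluated and no $q$-series identity is used.

## 1. The theorem and earlier proofs

Fix $0<q<1$, $c\in\mathbb R$ and an integer $d\ge1$. In the asymmetric simple exclusion process (ASEP) on $\mathbb Z$, particles jump to empty neighbouring sites, at rate $1$ to the right and at rate $q$ to the left. Put
$$a_i=q^{c-i},\qquad b_i=1+a_i,\qquad (q;q)_d=(1-q)(1-q^2)\cdots(1-q^d).$$
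Under Liggett's *blocking measure* $\mu^c$ [L], the sites are occupied independently, site $i$ with probability $a_i/b_i$.

Let $\eta\le\xi$ be two ASEPs in the basic coupling that differ at exactly $d$ sites $X_1<\dots<X_d$. These sites are the positions of the *second class particles*. Encode the pair as a word $\omega=(\omega_i)_{i\in\mathbb Z}$ in the ordered alphabet $0<*<1$, where the three letters stand for $(\eta_i,\xi_i)=(0,0),(0,1),(1,1)$. In these terms the coupled dynamics is:

> Two adjacent letters swap at rate $1$ if they are in decreasing order, and at rate $q$ if they are in increasing order.

**Theorem** (Adams–Balázs–Jay [ABJ]). *The coupled process has exactly one stationary law with $\xi\sim\mu^c$. Under this law, for all integers $m_1<\dots<m_d$,*
$$
\mathbb P(X=m)=\frac{(q;q)_d\;q^{\,dc-\sum_j m_j}}{\prod_{j=1}^d\bigl(1+q^{c+d-j-m_j}\bigr)\bigl(1+q^{c+d+1-j-m_j}\bigr)}.\tag{1}
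$$

### Earlier proofs

I know of two proofs of (1).

* **Adams, Balázs and Jay [ABJ]** first find the stationary law of the ranks of the second class particles among all particles. They then compute the laws of the particle counts in half-lines and in intervals. Conditioning on the ranks gives a $d$-fold sum, which they evaluate by Euler's identity and the $q$-binomial theorem. A cancellation of $q$-Pochhammer symbols finishes the proof.
* **Bufetov and Chen [BC]** start from the two-sided Mallows measure of Gnedin and Olshanski and the multiple-sum formula for its displacements [GO2, Theorem 6.1]. They mix the shifts of this measure with weights from the Jacobi triple product. They too evaluate the resulting sums by Euler's identity and the $q$-binomial theorem.

### What is new

The stationary law (2) below is known. It is the product of $\mu^c$ with the rank distribution of [ABJ]; see [BS] for the finite-volume reversible measures. The coin rule that samples it is also known. It is the two-letter case of the $q$-shuffle of Gnedin and Olshanski [GO1], which Borodin and Bufetov [BB] used to colour ASEP particles.

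The new step is to read this rule *site by site* instead of particle by particle. The occupation of a site and its coin then form a single trial, and $\{X=m\}$ becomes an intersection of independent events. The particle-count distributions, the multiple sums and the $q$-series identities all disappear, and there is no normalising constant to compute.

Section 2 is the complete proof. Section 3, which the proof does not need, gives three short consequences:

* the one-site formula of [ABJ];
* a formula under the ergodic measures, with $2d$ single series in place of their $d$-fold sum;
* an elementary proof of two multi-species product formulas of [BC].

## 2. Proof of the theorem

By Borel–Cantelli, $\mu^c$-almost every $\xi$ is $0$ far to the left and $1$ far to the right. We therefore work on the countable set of words with these tails and exactly $d$ stars.

We use two textbook facts about non-explosive Markov chains on a countable set [N, §§3.5–3.7]. A probability law satisfying detailed balance is stationary, and an irreducible chain has at most one stationary law. Our chain does not explode: a swap adds at most two unequal adjacent pairs, so the total jump rate after $k$ jumps is $O(k)$.

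### Step 1. Uniqueness

Swaps conserve
$$N(\xi)=\sum_{i>0}(1-\xi_i)-\sum_{i\le0}\xi_i .$$
Finitely many swaps sort any word into $\cdots00*\cdots*11\cdots$, and the last $0$ is then at site $N$. Every swap can be undone, so the level sets of $N$ are the irreducible classes. Hence **a stationary law is determined by the law of $N$**, and in particular by the law of $\xi$. This also holds for $d=0$.

### Step 2. Sampling the stationary law

Sample $\xi\sim\mu^c$ and, independently, i.i.d. uniform variables $U_i\in(0,1)$, $i\in\mathbb Z$. Start to the left of all particles, holding $d$ stars, and walk to the right using this rule:

> If you reach site $i$ holding $r$ stars, place one there exactly when $\xi_i=1$ and $U_i>q^r$.

There are infinitely many particles, so almost surely all the stars are placed. Call the resulting word $\omega$.

Given $\xi$, the probability of an outcome is a product over the particles. The starred particles contribute $(1-q^d)\cdots(1-q)$. An unstarred particle with $r$ stars to its right contributes $q^r$. Thus
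$$
\mathbb P(\omega)=\mu^c(\xi)\,(q;q)_d\,q^{I(\omega)},\qquad I(\omega)=\#\{i<j:\ \omega_i=1,\ \omega_j=*\}.\tag{2}
$$

Now swap an increasing pair of letters at sites $i,i+1$, obtaining $\omega'$.

* If the pair is $(0,*)$ or $(0,1)$, then $I$ is unchanged and $\mu^c(\xi)$ is multiplied by $a_i/a_{i+1}=q$.
* If the pair is $(*,1)$, then $\xi$ is unchanged and $I$ increases by $1$.

In both cases $\mathbb P(\omega')=q\,\mathbb P(\omega)$, which is detailed balance. So the scan produces a stationary law with $\xi\sim\mu^c$, and by Step 1 it is the only one.

### Step 3. Telescoping

Fix $M=\{m_1<\dots<m_d\}$ and let $r(i)=\#\{j:m_j\ge i\}$. The scan gives $X=m$ if and only if the event
$$\{\xi_i=1,\ U_i>q^{r(i)}\}$$
occurs for every $i\in M$ and fails for every other $i\le m_d$. These events are independent, because $r(i)$ is not random. The event at $i$ occurs with probability $(1-q^{r(i)})a_i/b_i$, and it fails with probability
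$$\frac{1+q^{r(i)}a_i}{b_i}=\frac{b_{s(i)}}{b_i},\qquad\text{where } s(i)=i-r(i).$$
Since $r(m_j)=d+1-j$, we obtain
$$
\mathbb P(X=m)=(q;q)_d\,\prod_{j=1}^d a_{m_j}\cdot
\frac{\prod_{i\le m_d,\ i\notin M}b_{s(i)}}{\prod_{i\le m_d}b_i}.\tag{3}
$$
Both infinite products converge absolutely, since $\sum_{i\le m_d}a_i<\infty$.

The increment $s(i+1)-s(i)$ equals $1$ for $i\notin M$ and $2$ for $i\in M$, and $s(m_d+1)=m_d+1$. So the indices in the numerator of (3) run once through all integers $\le m_d$, except for the $d$ disjoint pairs $\{s(m_j),\,s(m_j)+1\}$. Cancelling gives
$$
\mathbb P(X=m)=(q;q)_d\prod_{j=1}^d\frac{a_{m_j}}{b_{s(m_j)}\,b_{s(m_j)+1}}.\tag{4}
$$
As $s(m_j)=m_j-(d+1-j)$, this is (1). $\qquad\blacksquare$

## 3. Consequences

Let $T$ be the right shift, $(T\xi)_i=\xi_{i-1}$. It raises $N$ by $1$ and maps $\mu^c$ to $\mu^{c+1}$.

### 3.1 A second class particle at a given site

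For completeness we include the companion formula of [ABJ], with essentially their argument.

**Corollary 1.** *In the setting of the theorem, $\eta\sim\mu^{c+d}$, and for every site $i$,*
$$\mathbb P(\xi_i>\eta_i)=\frac{(1-q^d)\,q^{c-i}}{(1+q^{c-i})(1+q^{c+d-i})}.$$

*Proof.* The laws of $\eta$ and $T^d\xi$ are both stationary for the one-species ASEP, and $N(\eta)=N(\xi)+d=N(T^d\xi)$. By Step 1, applied with no stars, the two laws agree. The required probability is therefore $\mathbb E\xi_i-\mathbb E\eta_i=a_i/b_i-a_{i-d}/b_{i-d}$. $\quad\blacksquare$

### 3.2 The ergodic measures

Let $\mathbb P_n=\mathbb P(\,\cdot\mid N(\xi)=n)$. By Step 1 this is the unique stationary law with $N=n$, so it does not depend on $c$. In [ABJ], $\mathbb P_n(X=m)$ is given as a $d$-fold sum, with the remark that it does not seem to simplify. It is in fact a combination of $2d$ partial theta series.

**Corollary 2.** *Let $S$ be the set of the $2d$ distinct integers $m_j-d+j-1$ and $m_j-d+j$, for $1\le j\le d$. For $u\in S$ put $C_u=\prod_{v\in S\setminus\{u\}}(1-q^{u-v})^{-1}$. Then*
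$$
\mathbb P_n(X=m)=(q;q)_d\,q^{\,nd-\sum_j m_j}\sum_{u\in S}C_u\sum_{k\ge0}(-1)^k\,q^{(n-u)k+(d+k)(d+k+1)/2}.
$$

*Proof.* Put $z=q^c$ and $w_n=q^{n(n+1)/2}$. We first recover the known law of $N$. The shift $T$ maps $\{N=n-1\}$ bijectively onto $\{N=n\}$, and the ratio $\mu^c(T\xi)/\mu^c(\xi)$ is unchanged by swaps. When $\xi$ is sorted, $T$ just removes the particle at $n$, so the ratio is $1/a_n=q^n/z$. Hence $\mu^c(N=n)$ is proportional to $w_nz^{-n}$, and
$$
\sum_{n\in\mathbb Z}w_nz^{-n}\,\mathbb P_n(X=m)=\mathbb P(X=m)\sum_{\ell\in\mathbb Z}w_\ell z^{-\ell}.\tag{5}
$$
By (4) and partial fractions, for small $z>0$,
$$
\mathbb P(X=m)=\frac{(q;q)_d\,q^{-\sum_j m_j}\,z^d}{\prod_{u\in S}(1+zq^{-u})}
=(q;q)_d\,q^{-\sum_j m_j}\sum_{u\in S}C_u\sum_{k\ge0}(-q^{-u})^kz^{d+k}.
$$
After this substitution, both sides of (5) are Laurent series that converge absolutely in a punctured disc about $0$. They agree for small $z>0$, so their coefficients agree. Compare the coefficients of $z^{-n}$ and use $w_{n+e}/w_n=q^{ne+e(e+1)/2}$ with $e=d+k$. $\quad\blacksquare$

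### 3.3 Particles of distinct classes

Now consider words in the alphabet $0<1<\dots<d+1$ that equal $0$ far to the left, equal $d+1$ far to the right, and contain each of $1,\dots,d$ exactly once. The swap rule is unchanged, and $\xi_i=\mathbf 1\{\omega_i>0\}$.

**Corollary 3.** *This process has exactly one stationary law with $\xi\sim\mu^c$. Under it, for $i_1<\dots<i_k$ and integers $d\ge x_1\ge\dots\ge x_k\ge0$,*
$$\mathbb P(\omega_{i_j}\le x_j\text{ for all }j)=\prod_{j=1}^k\frac1{1+q^{c+x_j-i_j}}.\tag{6}$$
*If $d\ge x_1>\dots>x_k\ge1$, then*
$$\mathbb P(\omega_{i_j}=x_j\text{ for all }j)=\prod_{j=1}^k\frac{(1-q)\,q^{c+x_j-i_j-1}}{(1+q^{c+x_j-i_j-1})(1+q^{c+x_j-i_j})}.\tag{7}$$

These are the formulas of [BC, Theorems 1.3 and 1.2], with their parameter $\alpha=q^{c-1/2}$, stated for finitely many classes. Each event in those theorems involves only finitely many classes, so the remaining classes can be merged. The proofs in [BC] use shift-invariance symmetries of the coloured stochastic six-vertex model.

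*Proof.* Uniqueness follows as in Step 1. For existence, run the scan and write $d+1$ for each unstarred particle. Replace the stars, from left to right, by the entries of an independent permutation $\sigma$ of $1,\dots,d$, chosen with probability proportional to $q^{\operatorname{inv}(\sigma)}$. Swapping an increasing pair of letters from $\{1,\dots,d\}$ adds one inversion to $\sigma$. All other swaps leave $\sigma$ unchanged and are covered by Step 2. So detailed balance holds.

In this construction $(\omega_j)_{j<i}$ is a function of $\sigma$ and $(\xi_j,U_j)_{j<i}$. It is therefore independent of the event $\{\omega_i=0\}=\{\xi_i=0\}$.

For $0\le x\le d$, the word $((\omega_i-x)^+)_{i\in\mathbb Z}$ is a stationary system of the same kind, with $d-x$ in place of $d$. Its occupied sites have law $\mu^{c+x}$, by the argument of Corollary 1. By uniqueness, the preceding paragraph applies to it. Thus $\{\omega_i\le x\}$ has probability $1/(1+q^{c+x-i})$ and is independent of $((\omega_j-x)^+)_{j<i}$.

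These variables determine every event $\{\omega_j\le y\}$ with $j<i$ and $y\ge x$. Taking $(i,x)=(i_k,x_k)$ splits off the last factor of (6), and induction on $k$ proves (6).

For (7), expand $\prod_j\bigl(\mathbf 1\{\omega_{i_j}\le x_j\}-\mathbf 1\{\omega_{i_j}\le x_j-1\}\bigr)$. The thresholds in each term are weakly decreasing, so (6) applies to every term. $\quad\blacksquare$
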